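\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Manipulation-Resistant Reputation Systems\\ Without Money or Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study users who repeatedly decide whether to interact in pairs, when an
unknown majority of them may be adversarial. Christiano's protocol for this
problem protects every group of honest users, but it needs monetary transfers,
symmetric payoffs, or one passive party. We remove these requirements. For
arbitrary unknown payoffs that are stationary among the honest users, a
polynomial-time protocol keeps the outcome in the approximate \emph{core}: no
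group of honest users could make all of its members better off by leaving and
adopting another policy. This answers a question of Christiano.

Under random matching, the guarantee holds against all policies of bounded
complexity, on every window of time with a constant number of interactions per
user. The constant does not depend on the size of the community. On an arbitrary
network it holds outside a small set of users, and after polynomially many rounds
it holds for all groups and all policies.

Manipulators can move the exchange rates between users, and an average of
efficient outcomes need not be efficient. We show that an equal division of
surplus survives such averaging. This is special to pairs: if an interaction can
involve three users, no protocol has the same guarantee.
\end{abstract}

\section{Introduction}

Most help between people is lopsided. The person who can help you is seldom the
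person you can help, some skills are scarcer than others, and a favor that is
cheap for one person is expensive for another. Money handles all of this through
prices. A community without money has to discover for itself who should do how
much for whom. Can it do so when its members rarely meet twice, and when most of
them may be trying to cheat?

Christiano \cite{rep} showed that every group of honest users can earn nearly the
total payoff it would earn in isolation, whatever the other users do. His theorem
assumes that users can pay one another, or that both parties to an interaction
expect the same payoff, or that one party is an indifferent resource. Each
assumption gives the two parties a common objective. Without one, total payoff is
the wrong goal, since maximizing it may require some users to accept a loss. He
asked whether one can instead ensure that no group could benefit all of its
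members by isolating itself or changing its internal policy.

We show that one can. In the language of cooperative games, the goal is the core
of a game with non-transferable utility. Our protocol reaches it without knowing
who is honest, who tends to meet whom, or what any interaction is worth.

The protocol keeps an internal currency whose balances serve as exchange rates,
and it uses online semidefinite programming to filter interactions. We never
prove that the exchange rates converge, since manipulators can keep them moving.
Instead we prove that the honest users do at least as well as they could have
done at the \emph{geometric mean} of the rates.

\subsection{Motivating example}

Suppose that users meet at random, and that $20\%$ are cooks, $10\%$ are drivers
and $2\%$ are editors. Cooks can help drivers, drivers can help editors, and
editors can help cooks. A favor costs $1/4$ and has expected value $1$. The other
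$68\%$ of the users are manipulators, and nobody's type is known.

If every favor among honest users is done, then over $k$ rounds per user a cook
earns $(0.02-0.1/4)k<0$. The cooks would rather quit, and if they do, the whole
cycle unravels. If cooks help only half of the time, all three professions gain.
The right terms depend on numbers that the protocol is not told and that the
manipulators can obscure.

Under our protocol, once $k$ exceeds a constant depending only on $\epsilon$,
with high probability no set of honest users has any policy that would earn each
of them $\epsilon k$ more.

\section{The model}

We use the model of \cite{rep} without transfers. There are $N$ users. In round
$t$ nature picks an ordered pair $(a^t,b^t)$ of distinct users, which is
announced, and payoffs $p_0^t,p_1^t\in[-1,1]$, which are hidden. If both users
agree to interact, each receives and privately observes their own payoff.
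Otherwise both receive $0$. Users have verifiable identities, a broadcast
channel, and a random beacon whose output in round $t$ is drawn after nature's
choice.

A \emph{window} is a fixed interval of $T=kN$ rounds. We write $U_a$ for the
total payoff of user $a$ in the window, divided by $k$.

For the analysis we fix a set $H$ of users who are \emph{honest} during the
window, meaning that they follow the protocol. We assume that $H$ is
\emph{stationary} during the window. That is, for $a,b\in H$ there are numbers
$P_{ab},\mu_{ab},\nu_{ab}$ such that in each round, given the past, the pair is
$(a,b)$ with probability $P_{ab}$, and the expected payoffs are then $\mu_{ab}$
for $a$ and $\nu_{ab}$ for $b$. These numbers are arbitrary and unknown.
Everything else may be chosen by an adaptive adversary, including all meetings
with users outside $H$ and all that happened before the window.

We call $P$ the \emph{network}. \emph{Random matching} is the case
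$P_{ab}=1/(N(N-1))$ for $a\ne b$. The \emph{activity} of $a\in H$ is
$d_a=N\sum_{b\in H}(P_{ab}+P_{ba})$, so $\sum_a d_a\le 2N$.

A \emph{plan} for $S\subseteq H$ is a matrix $x\in[0,1]^{N\times N}$ that
vanishes outside $S\times S$. Its entries are the probabilities with which pairs
interact. It gives $a\in S$ the payoff
\[
u_a(x)=N\sum_{b\in S}\left(P_{ab}x_{ab}\mu_{ab}+P_{ba}x_{ba}\nu_{ba}\right).
\]
By stationarity, any policy that $S$ could follow in isolation has the same
expected payoffs as some plan. A nonempty set $S$ \emph{$\epsilon$-blocks} with
$x$ if $u_a(x)>U_a+\epsilon$ for every $a\in S$.

We measure the \emph{complexity} of a plan by the factorization norm
\[
\|x\|=\min\Big\{\max_a|v_a|\cdot\max_b|v'_b| \;:\;
x_{ab}=\langle v_a,v'_b\rangle\Big\},
\]
where $v_a,v'_b$ are Euclidean vectors. The benchmark of \cite{rep}, which
accepts everything inside $S$, has complexity $1$. A plan that depends only on an
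assignment of the members to $L$ roles has complexity at most $\sqrt L$. In
particular every plan has complexity at most $\sqrt N$.

\section{The results}

Our main theorem is the following.

\begin{theorem}\label{main}
For every $\epsilon\in(0,1)$ and $\Gamma\ge1$ there are a randomized
polynomial-time protocol and a number $k_0=\Gamma^2\poly(1/\epsilon)$,
independent of $N$, with the following property. Fix any window with $k\ge k_0$
and any set $H$ that is honest and stationary during it. Then:
\begin{enumerate}
\item $U_a\ge-\epsilon$ for every $a\in H$.
\item With probability at least $1-\epsilon$ there are weights $\lambda_a\ge1$
and a set $Z$ of at most $\epsilon N$ users such that
\[
\sum_{a\in S}\lambda_aU_a\ \ge\ \sum_{a\in S}\lambda_a\big(u_a(x)-\epsilon\big)
\]
for every $S\subseteq H\setminus Z$ and every plan $x$ for $S$ with
$\|x\|\le\Gamma$.
\end{enumerate}
\end{theorem}

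In particular, no such $S$ can $\epsilon$-block with such a plan. The theorem
says more, because one set of weights works for all groups and all plans. Even if
a departing group could make transfers at the exchange rates $\lambda$, it could
not gain. The protocol is not told when the window starts or ends.

Some exceptional set is unavoidable when $k$ is constant. If the network consists
of $N/2$ disjoint pairs, then for large $N$ some pair never meets. In the
following cases there are no exceptions.

\begin{corollary}\label{core}
In each case below there is a polynomial-time protocol such that, for every
window with $k\ge k_0$ and every honest stationary $H$, with probability at least
$1-\epsilon$ no subset of $H$ can $\epsilon$-block.
\begin{enumerate}
\item[(a)] Random matching, plans of complexity at most $\Gamma$, and
$k_0=\Gamma^2\poly(1/\epsilon)$.
\item[(b)] Random matching, $\mu_{ab}$ and $\nu_{ab}$ determined by hidden types
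of $a$ and $b$ with at most $L$ values, \emph{all} plans, and
$k_0=L\poly(1/\epsilon)$.
\item[(c)] \emph{Any} network, \emph{any} payoffs, \emph{all} plans, and
$k_0=\poly(N/\epsilon)$.
\end{enumerate}
\end{corollary}

Christiano also asked about groups whose interactions are asymmetric pair by pair
but even out for each user. Call a plan $x$ for $S$ \emph{balanced} if
$\mu_{ab}+\nu_{ab}\ge0$ whenever $P_{ab}x_{ab}>0$, and each member gains as much
as their partners gain from meeting them:
\[
u_a(x)=N\sum_{b\in S}\left(P_{ab}x_{ab}\nu_{ab}+P_{ba}x_{ba}\mu_{ba}\right)
\qquad\text{for all } a\in S.
\]
For identical favors that are worth more than they cost, this means that everyone
gives as often as they receive. For such plans we need no weights.

\begin{theorem}\label{balanced}
In the setting of Theorem~\ref{main}, with probability at least $1-\epsilon$,
\[
\sum_{a\in S}U_a\ \ge\ \sum_{a\in S}u_a(x)-\epsilon N
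\]
for every $S\subseteq H$ whose members have activity at most $1/\epsilon$ and
every balanced plan $x$ for $S$ with $\|x\|\le\Gamma$.
\end{theorem}

We also prove three lower bounds in Section~\ref{lower}.
\begin{itemize}
\item If interactions can involve three users, Corollary~\ref{core}(c) is false
for every protocol and every $k_0$, even with known payoffs and unlimited
computation (Theorem~\ref{three}).
\item Stationarity cannot be dropped, even for two users (Theorem~\ref{drift}).
\item The factor $\Gamma^2$ in $k_0$ is optimal (Theorem~\ref{gamma}).
\end{itemize}

The dependence on $\epsilon$ is poor. Our proof gives
$k_0=O(\Gamma^2\epsilon^{-78})$, and we have chosen simple estimates over good
exponents. Where the theorem of \cite{rep} applies, it has a much better rate and
needs no stationarity. Like that protocol, ours assumes honesty and does not make
it an equilibrium.

\section{The protocol}

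\subsection{Description}\label{protocol}

Time is divided into \emph{epochs} of $n=hN$ rounds. Each user $a$ has a balance
$w_a$, which starts at $1$ and changes only between epochs. Choose the largest
$\eta\le\epsilon/200$ with $1/\eta$ an integer, and set
\[
K=\eta^{-5},\quad \Delta=\eta^{-4},\quad \delta=\eta^{20},\quad \xi=\eta^{14},
\quad h=\lceil\Gamma^2\rceil\eta^{-56},\quad k_0=(\eta^{-22}+2)h.
\]
The state of the protocol is a deterministic function of the public transcript,
so all honest users agree on it. An epoch runs as follows.

\begin{itemize}
\item Set every user's \emph{effective payoff} $q_a$ and \emph{income} $D_a$ to
$0$. Start a new copy of the planner from Section~\ref{planner}.
\item A user is \emph{suspended} for the rest of the epoch as soon as $w_a>K$, or
$q_a<-\eta$, or they have taken part in $\Delta h$ approved rounds of the epoch.
\item A round with pair $(a,b)$ is \emph{open} if neither user is suspended. In
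an open round the planner outputs $s^t\in[\xi,1]$, and the beacon \emph{approves}
the round with probability $s^t$. Honest users agree to interact exactly in the
approved rounds.
\item After an approved round, $a$ and $b$ broadcast their payoffs
$r_0,r_1\in[-1,1]$. A missing or malformed report counts as $0$. The
\emph{surplus} is
\[
\sigma^t=w_ar_0+w_br_1,
\]
and a payment leaves each of them with half of it:
\[
q_a\leftarrow q_a+\frac{\sigma^t}{2hw_a},\qquad
D_a\leftarrow D_a+\frac{\sigma^t/2-w_ar_0}{h},
\]
and likewise for $b$ with $w_b$ and $r_1$. In all other rounds $\sigma^t=0$.
\item At the end of the epoch, set
$w_a\leftarrow\max\{1,\ (1-\eta\delta)w_a+\delta D_a\}$.
\end{itemize}

The currency is only bookkeeping, and nobody derives any payoff from it.

\subsection{Outline of the analysis}

A user with a large balance is owed a lot by the community, and their payoffs
count for more. Using the balance as an exchange rate comes from \cite{rep}. That
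protocol equalizes the two effective payoffs, whereas ours equalizes the two
shares of currency. The analysis has three steps.

\begin{itemize}
\item Both effective payoffs are positive multiples of $\sigma^t$, so the two
users agree on whether an interaction was good. Within one epoch, the planner can
therefore do nearly as well as any plan of low complexity, for all weightings of
the users at once (Section~\ref{planner}).
\item A user's real and effective payoffs differ by roughly the change in
$\log w_a$, which is small on average. The manipulators cannot create much
currency, so few users are suspended (Section~\ref{currency}).
\item The balances differ from one epoch to the next, so we must combine
guarantees that hold at different exchange rates (Section~\ref{averaging}).
\end{itemize}

The third step is the heart of the matter. The outcomes that a group cannot block
do not form a convex set, and a protocol could be efficient in every epoch and
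wasteful overall.

Let $\lambda_a$ be the geometric mean of $w_a$ over the window. Fix a pair
$(a,b)$ with expected payoffs $\mu,\nu$, and let $z$ be the logarithm of
$(w_b/\lambda_b)/(w_a/\lambda_a)$ in a given epoch. Then $z$ averages to zero.
Interacting with probability $y$ produces the $\lambda$-weighted effective payoff
\[
y\left(\lambda_a\mu\,\frac{1+e^{-z}}2+\lambda_b\nu\,\frac{1+e^{z}}2\right).
\]
We want this to average to $\lambda_a\mu+\lambda_b\nu$, whatever the signs of
$\mu$ and $\nu$. The choice $y=z/\sinh z$ turns the two fractions into
$g(z)\mp z/2$, where $g(z)=\frac z2\coth\frac z2\ge1$. The linear terms cancel
over time. Dividing $y$ by the average of $g$ then gives exactly what we want.

This is useful only if the planner can compete with the adjusted plan, which now
depends on the whole history of both users' balances. Fortunately both adjustment
factors are positive semidefinite matrices with unit diagonal, so they do not
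increase the complexity of a plan at all.

\section{Related work}

\textbf{Manipulation-resistant learning:} The closest work is \cite{rep}, from
which we take the model, the question, and the accounting by log wealth. See also
\cite{ccl,experts,thesis}. The guarantees in this line of work bound a group's
total payoff. Our planner is assembled from known parts: online matrix prediction
\cite{hks}, the log-determinant regularizer \cite{local}, and the device of
choosing an action that gives the learner's current hypothesis zero gain
\cite{specialists,abh}. Our contribution is the averaging argument and a currency
to which it applies.

\textbf{Cooperative games:} Scarf \cite{scarf} proved that balanced games without
transfers have a nonempty core. Finding exchange rates at which no net transfers
are needed is Shapley's $\lambda$-transfer method \cite{shapley}. At fixed rates
our game is a graph game, whose Shapley value splits each edge equally \cite{dp}.
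The weighted inequality in Theorem~\ref{main} is an approximate form of the
\emph{inner core} \cite{qin}. Earlier procedures that approach the core over time
\cite{lehrer,bauso} assume transferable utility.

\textbf{Exchange networks:} Proportional response and related dynamics reach
competitive or core outcomes in several models of exchange without money
\cite{wz,bdr,git}. Elliott and Golub \cite{eg} describe efficient favor trading
through eigenvector centrality. These works do not treat adversarial participants
or noisy, self-reported payoffs. Our use of geometric means is inspired by the
convexity of linear exchange markets in log prices \cite{np,jain}. Akrami and Ray
Chaudhury \cite{data} show that complementarities make fair and stable data
exchange computationally hard. Our three-party lower bound also uses
complementarity, but it is unconditional.

\textbf{Artificial currencies:} Scrip systems \cite{kfh} and related mechanisms
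can give each individual a guarantee against arbitrary behavior by the others
\cite{gbi}, or can have equilibria in an approximate core \cite{olbt}. That
literature addresses incentives, which we do not. We give a guarantee to every
coalition that holds whatever the outsiders do.

\section{Appendix: The planner's algorithm}\label{planner}

In this section we fix one epoch. We use the fact that $1\le w_a\le2K$ for every
user, which is proved in Lemma~\ref{invariants} without reference to the planner.

\subsection{The algorithm}

For a symmetric matrix $X$ indexed by $[N]\times\{0,1,2\}$, write
\[
\theta_a(X)=X_{(a,0)(a,0)},\qquad Y_{ab}(X)=2\Gamma X_{(a,1)(b,2)}.
\]
Let $\cK$ be the convex set of $X\succeq0$ whose diagonal entries are at most $1$
and which satisfy $0\le Y_{ab}(X)\le\theta_a(X)+\theta_b(X)$ for all $a,b$. Put
$G=8K\Gamma/\xi$ and $\alpha=\sqrt{N/n}/G$. In round $t$, with pair $(a,b)$, the
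planner does the following.

\begin{itemize}
\item Find $X^t\in\cK$ that is entrywise within $1/n$ of the maximizer over $\cK$
of
\[
\alpha\sum_{t'<t}\ell^{t'}(X)+\log\det(I+X),
\]
where the sum runs over the earlier rounds of the epoch.
\item If the round is open, let
$s_*^t=Y_{ab}(X^t)/(\theta_a(X^t)+\theta_b(X^t))$, with $0/0=0$. Output
$s^t=\max\{s_*^t,\xi\}$.
\item If the round is approved, set $\hat\sigma^t=\sigma^t/s^t$ and
\[
\ell^t(X)=\hat\sigma^t\,Y_{ab}(X)-\sigma^t\big(\theta_a(X)+\theta_b(X)\big).
\]
Otherwise set $\hat\sigma^t=0$ and $\ell^t=0$.
\end{itemize}

The first step is a convex program, and the ellipsoid method solves it with
$\poly(N,\Gamma,1/\epsilon)$ arithmetic operations.

\subsection{Analysis}

\begin{lemma}\label{regret}
For every $X\in\cK$ we have $\sum_t\ell^t(X)\le\sum_t\ell^t(X^t)+8G\sqrt{Nn}$.
\end{lemma}

\begin{proof}
This is the argument of \cite{local} on a different convex set. Let
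$\Phi(X)=\log\det(I+X)$. By Hadamard's inequality, $0\le\Phi\le3N\log2$ on $\cK$.
With $A=I+X$, the second derivative of $\Phi$ in a direction $V$ is
$-\|A^{-1/2}VA^{-1/2}\|_F^2$. Also
\[
|V_{ij}|\le\sqrt{A_{ii}A_{jj}}\;\|A^{-1/2}VA^{-1/2}\|_F
\le2\|A^{-1/2}VA^{-1/2}\|_F .
\]
So $\Phi$ is $\frac14$-strongly concave in the entrywise maximum norm. Each
$\ell^t$ is $G$-Lipschitz in that norm, because $|\sigma^t|\le2K$ and
$s^t\ge\xi$.

Following the regularized leader for $n$ rounds, with $G$-Lipschitz linear gains
and a $\gamma$-strongly concave regularizer of range $\Lambda$, has regret at
most $\Lambda+nG^2/\gamma$ \cite[Theorem~2.11]{shai}. For the regularizer
$\Phi/\alpha$ this is $3N\log2/\alpha+4\alpha nG^2\le7G\sqrt{Nn}$. Using
approximate maximizers adds at most $G$.
\end{proof}

Let $J$ be the set of users who are suspended by the end of the epoch, and let
$q_a$ denote the final effective payoff.

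\begin{theorem}\label{plannerthm}
Suppose that $H$ is honest and stationary during the epoch. There is a random
variable $\beta\ge0$ with $\E\beta\le\eta^8/2$ such that, for all $c\in[0,1]^N$
and all plans $y$ for $H\setminus J$ with $\|y\|\le\Gamma$,
\[
\frac1N\sum_ac_aq_a\ \ge\ \sum_{a,b\in H}P_{ab}\,y_{ab}\,
\frac12\Big(\frac{c_a}{w_a}+\frac{c_b}{w_b}\Big)
(w_a\mu_{ab}+w_b\nu_{ab})\ -\ \beta .
\]
\end{theorem}

The bound holds for all $c$ and $y$ at once, so we may choose them with knowledge
of later epochs.

\begin{proof}
Put $\theta_a=c_a/w_a\in[0,1]$ and $Y_{ab}=(\theta_a+\theta_b)y_{ab}$. Write
$y_{ab}=\langle v_a,v'_b\rangle$ with $|v_a|^2,|v'_b|^2\le\Gamma$. Then
\[
Y_{ab}=\big\langle(\theta_av_a,\,v_a),\ (v'_b,\,\theta_bv'_b)\big\rangle,
\]
and these vectors have squared length at most $2\Gamma$. Hence
$\|Y\|\le2\Gamma$. Take their Gram matrix, divide it by $2\Gamma$, and form the
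direct sum with $\operatorname{diag}(\theta)$. This gives $X\in\cK$ with
$\theta(X)=\theta$ and $Y(X)=Y$. By the definition of $q$,
\begin{equation}\label{gain}
\sum_t\ell^t(X)=\sum_t\hat\sigma^tY_{a^tb^t}-2h\sum_ac_aq_a .
\end{equation}

Next we bound the planner's own gain. In an approved round,
\[
\ell^t(X^t)=\hat\sigma^t\big(\theta_{a^t}(X^t)+\theta_{b^t}(X^t)\big)(s_*^t-s^t).
\]
This vanishes unless $s^t=\xi$, and then it is at most $4K$. So
$\sum_t\ell^t(X^t)\le4KF$, where $F$ counts the approved rounds with $s^t=\xi$.
Clearly $\E F\le\xi n$. So far we have assumed nothing about the reports.

It remains to estimate the first sum in \eqref{gain}. If $a^t,b^t\in H$, let
$B^t$ be the matrix whose only nonzero entry is in position $(a^t,b^t)$. The
entry is $\hat\sigma^t$ if the round is open and $w_{a^t}p_0^t+w_{b^t}p_1^t$ if
it is not. For all other pairs let $B^t=0$. The entry is at most $2K/\xi$ in
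absolute value. Honest users report truthfully, and the beacon is drawn after the
payoffs are chosen, so
\[
\E[B^t_{ab}\mid\text{past}]=P_{ab}(w_a\mu_{ab}+w_b\nu_{ab})
\qquad(a,b\in H).
\]
Every round between two users of $H\setminus J$ is open, and $Y$ vanishes on all
other pairs. Thus $\hat\sigma^tY_{a^tb^t}=\langle B^t,Y\rangle$ in every round.

Let $B=\sum_t(B^t-\E[B^t\mid\text{past}])$, and let $|B|_\square$ be the maximum
of $v^{\top}Bv'$ over $v,v'\in\{\pm1\}^N$. By Hoeffding's lemma, each of these
$4^N$ martingale sums is subgaussian with variance proxy $n(2K/\xi)^2$. So
\[
\E|B|_\square\le\frac{2K}{\xi}\sqrt{2n\log4^N}\le\frac{4K}{\xi}\sqrt{Nn}.
\]
Grothendieck's inequality, whose constant is less than $2$ \cite{krivine}, gives
$|\langle B,Y\rangle|\le2\|Y\|\,|B|_\square$. Therefore
\[
\sum_t\hat\sigma^tY_{a^tb^t}\ \ge\
n\sum_{a,b\in H}P_{ab}Y_{ab}(w_a\mu_{ab}+w_b\nu_{ab})-4\Gamma|B|_\square .
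\]
Combine this with \eqref{gain} and Lemma~\ref{regret}, and divide by $2n=2hN$.
We obtain the claim with
\[
\beta=\frac{8G\sqrt{Nn}+4KF+4\Gamma|B|_\square}{2n},\qquad
\E\beta\le2K\xi+\frac{40K\Gamma}{\xi\sqrt h}\le42\eta^9\le\frac{\eta^8}2.
\qedhere
\]
\end{proof}

\section{Appendix: The currency}\label{currency}

We use a superscript $m$ for the balance during epoch $m$ and for the other
quantities at the end of that epoch. Let $R_a^m$ be the total payoff reported by
$a$ in epoch $m$, divided by $h$. By the update rules,
\begin{equation}\label{books}
R_a^m=q_a^m-D_a^m/w_a^m,\qquad\sum_aD_a^m=0 .
\end{equation}

\begin{lemma}\label{invariants}
Whatever the users do, in every epoch
\[
|D_a^m|\le K\Delta,\qquad 1\le w_a^m\le2K,\qquad q_a^m\ge-2\eta,\qquad
\sum_aw_a^m\le5N/\eta .
\]
\end{lemma}

\begin{proof}
Both users in an approved round have balance in $[1,K]$. So the round changes
each of $D_a$ and $q_a$ by at most $K/h\le\eta$. The suspension rules now give
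the first and third bounds. A balance above $K$ cannot increase, and any other
balance increases by at most $\delta K\Delta<1$. This gives the second bound.

Currency is created only by the floor at $1$. Suppose that the floor raises $a$'s
new balance, so that $(1-\eta\delta)w_a^m+\delta D_a^m<1$. Then $w_a^m<2$. By
\eqref{books}, the amount created is
\[
1-w_a^m+\delta(\eta w_a^m-D_a^m)\ \le\ \delta w_a^m(\eta+R_a^m-q_a^m)
\ \le\ 2\delta(|R_a^m|+3\eta).
\]
Since $\sum_a|R_a^m|\le2n/h=2N$, at most $5\delta N$ is created in total. Hence
$\sum_aw_a^{m+1}\le(1-\eta\delta)\sum_aw_a^m+5\delta N$, and the last bound
follows by induction.
\end{proof}

From now on we fix a window with $k\ge k_0$ and an honest stationary set $H$. The
window contains $M\ge\eta^{-22}$ whole epochs, and $Mh\le k\le(M+2)h$. A bar
denotes the average over these $M$ epochs. We often use the bound
\begin{equation}\label{log}
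1+2\log(2K)\le\frac1{2\eta},
\end{equation}
which holds because $\eta\le1/200$.

\begin{lemma}\label{ledger}
Every $a\in H$ satisfies $U_a\ge\bar q_a-4\eta$. In particular $U_a\ge-6\eta$.
\end{lemma}

\begin{proof}
Let $e^m=\delta(D_a^m/w_a^m-\eta)$, so that $|e^m|\le2\delta K\Delta\le1/2$. Then
\[
\log(w_a^{m+1}/w_a^m)\ge\log(1+e^m)\ge e^m-4\delta^2K^2\Delta^2 .
\]
The sum of the left side over the $M$ epochs is at most $\log(2K)$. Dividing by
$\delta M\ge\eta^{-2}$ and using \eqref{books},
\[
\bar q_a-\bar R_a\ \le\ \eta+4\eta^2+\eta^2\log(2K)\ \le\ 3\eta .
\]
An honest user's reported payoffs are their real payoffs. They total at most
$\Delta h$ in absolute value within any epoch, including the two partial epochs
at the ends of the window. So $|U_a-\bar R_a|\le4\Delta/M\le\eta$.
\end{proof}

Let $\tau_a$ be the fraction of the $M$ epochs in which $a\in J^m$.

\begin{lemma}\label{good}
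With probability at least $1-\eta$,
\begin{equation}\label{event}
\bar\beta\le\eta^7/2\qquad\text{and}\qquad\sum_a\tau_a\le8\eta^4N .
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds with probability at least $1-\eta$ by Markov's inequality.
We show that it implies the second. In epoch $m$, at most
$5N/(\eta K)=5\eta^4N$ users have balance above $K$. At most
$2n/(\Delta h)=2\eta^4N$ users reach $\Delta h$ approved rounds. The remaining
suspended users form a set $Q$ on which $q_a^m<-\eta$. Theorem~\ref{plannerthm},
with $c$ the indicator of $Q$ and $y=0$, gives $|Q|\le N\beta^m/\eta$. Now
average over $m$.
\end{proof}

\section{Appendix: Averaging over exchange rates}\label{averaging}

\subsection{Two kernels}

Define
\[
f(z)=\frac z{\sinh z},\qquad g(z)=\frac z2\coth\frac z2,\qquad f(0)=g(0)=1 .
\]
Then $0<f(z)\le1\le g(z)\le1+|z|/2$. Since $(1+\cosh z)/\sinh z=\coth(z/2)$,
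\begin{equation}\label{identity}
f(z)\,\frac{1+e^{\pm z}}2=g(z)\pm\frac z2 .
\end{equation}

A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal,
that is, a Gram matrix of unit vectors. By taking tensor products of vectors, we
see that multiplying a matrix entrywise by a correlation matrix does not increase
its complexity. Neither does restricting it to a set $S\times S$. The next lemma
uses the classical method of Schoenberg \cite{schoenberg}.

\begin{lemma}\label{kernels}
Let $\psi_a^m$ be any real numbers. Put $z_{ab}^m=\psi_b^m-\psi_a^m$ and
$\bar g_{ab}=\frac1M\sum_mg(z_{ab}^m)$. Then $(f(z_{ab}^m))_{ab}$ is a
correlation matrix for each $m$, and so is $(1/\bar g_{ab})_{ab}$.
\end{lemma}

\begin{proof}
Correlation matrices are closed under entrywise products, mixtures and limits.
For $j\ge1$, the function $\kappa_j(z)=(1+z^2/(\pi j)^2)^{-1}$ is the
characteristic function of a Laplace distribution. So $(\kappa_j(z_{ab}^m))_{ab}$
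is a correlation matrix. The standard expansions of $\sinh$ and $\coth$ read
\[
f(z)=\prod_{j\ge1}\kappa_j(z),\qquad
g(z)-1=2\sum_{j\ge1}\big(1-\kappa_{2j}(z)\big).
\]
The first of these proves the claim about $f$.

If $C$ is a correlation matrix and $s\ge0$, then $(e^{-s(1-C_{ab})})_{ab}$ is a
Poisson mixture of entrywise powers of $C$, and so it is a correlation matrix.
Taking a product over $j$ and $m$, so is $(e^{-s(\bar g_{ab}-1)})_{ab}$. Finally,
\[
\frac1{\bar g_{ab}}=\int_0^\infty e^{-s}\,e^{-s(\bar g_{ab}-1)}\,ds
\]
is a mixture of these matrices.
\end{proof}

\subsection{The averaging inequality}

\begin{lemma}\label{average}
Let $S\subseteq H$, let $\lambda\in[1,2K]^N$, and let $x$ be a plan for $S$ with
$\|x\|\le\Gamma$. Define $z_{ab}^m$ and $\bar g_{ab}$ as in Lemma~\ref{kernels},
with $\psi_a^m=\log(w_a^m/\lambda_a)$. Then
\begin{align*}
\sum_{a\in S}\lambda_a(U_a+4\eta)\ \ge\
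&N\sum_{a,b\in S}P_{ab}x_{ab}\Big[(\lambda_a\mu_{ab}+\lambda_b\nu_{ab})\,\bar g_{ab}
+(\lambda_b\nu_{ab}-\lambda_a\mu_{ab})\,\frac{\bar z_{ab}}2\Big]\\
&-2KN\bar\beta
-\frac N{2\eta}\sum_{a,b\in S}P_{ab}(\lambda_a+\lambda_b)(\tau_a+\tau_b).
\end{align*}
\end{lemma}

\begin{proof}
In epoch $m$, let $y_{ab}=x_{ab}f(z_{ab}^m)$ for $a,b\in S\setminus J^m$, and let
$y_{ab}=0$ otherwise. By Lemma~\ref{kernels} this is a plan with
$\|y\|\le\Gamma$. Let $c_a=\lambda_a/(2K)$ on $S$ and $c_a=0$ elsewhere. We have
\[
\frac12\Big(\frac{\lambda_a}{w_a^m}+\frac{\lambda_b}{w_b^m}\Big)
(w_a^m\mu_{ab}+w_b^m\nu_{ab})
=\lambda_a\mu_{ab}\frac{1+e^{-z_{ab}^m}}2+\lambda_b\nu_{ab}\frac{1+e^{z_{ab}^m}}2 .
\]
So Theorem~\ref{plannerthm} and \eqref{identity} give
\[
\sum_{a\in S}\lambda_aq_a^m\ \ge\
N\sum_{a,b\in S\setminus J^m}P_{ab}x_{ab}W_{ab}^m-2KN\beta^m,
\]
where
\[
W_{ab}^m=\lambda_a\mu_{ab}\Big(g(z_{ab}^m)-\frac{z_{ab}^m}2\Big)
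+\lambda_b\nu_{ab}\Big(g(z_{ab}^m)+\frac{z_{ab}^m}2\Big).
\]
Since $|z_{ab}^m|\le2\log(2K)$, inequality \eqref{log} gives
$|W_{ab}^m|\le(\lambda_a+\lambda_b)/(2\eta)$. The pair $(a,b)$ is missing from
the sum in at most a fraction $\tau_a+\tau_b$ of the epochs. Restore the missing
terms, average over $m$, and apply Lemma~\ref{ledger}.
\end{proof}

\section{Appendix: Proofs of the main results}

Throughout this section we assume the event \eqref{event}. It implies that
$2KN\bar\beta\le\eta^2N$.

\subsection{The weighted guarantee}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 is contained in Lemma~\ref{ledger}, which holds with certainty. For part 2
let
\[
\lambda_a=\Big(\prod_mw_a^m\Big)^{1/M}\in[1,2K],
\]
so that $\bar z_{ab}=0$ for all $a,b$. Let $Z_0$ be the set of users in $H$ with
$\tau_a>\eta^3$ or $d_a>1/\eta$. Then $|Z_0|\le8\eta N+2\eta N$.

Let $x$ be a plan for $S\subseteq H\setminus Z_0$ with $\|x\|\le\Gamma$. By
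Lemma~\ref{kernels}, the matrix $(x_{ab}/\bar g_{ab})$ is also such a plan, and
we apply Lemma~\ref{average} to it. The first sum becomes exactly
$\sum_{a\in S}\lambda_au_a(x)$. The last error term is at most
$\eta^2\sum_{a\in S}\lambda_ad_a\le\eta\sum_{a\in S}\lambda_a$. Hence
\begin{equation}\label{additive}
\sum_{a\in S}\lambda_aU_a\ \ge\
\sum_{a\in S}\lambda_a\big(u_a(x)-5\eta\big)-\eta^2N .
\end{equation}

The term $\eta^2N$ makes this useless for small $S$, so we remove it by enlarging
$Z_0$. Call $S\subseteq H\setminus Z_0$ \emph{bad} if some plan $x$ for $S$ with
$\|x\|\le\Gamma$ violates
\begin{equation}\label{final}
\sum_{a\in S}\lambda_aU_a\ \ge\ \sum_{a\in S}\lambda_a\big(u_a(x)-6\eta\big).
\end{equation}
Take a maximal family of disjoint bad sets, and let $Z_1$ be their union. The sum
of the violating plans is a plan for $Z_1$. Its complexity is at most $\Gamma$,
because the factorizations can be placed in orthogonal subspaces. Adding up the
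violations and comparing with \eqref{additive} gives
$\eta\sum_{a\in Z_1}\lambda_a\le\eta^2N$. So $|Z_1|\le\eta N$.

Let $Z=Z_0\cup Z_1$, so that $|Z|\le11\eta N$. By maximality, \eqref{final} holds
for every $S\subseteq H\setminus Z$ and every plan for $S$ of complexity at most
$\Gamma$.
\end{proof}

\subsection{Removing the exceptions}

\begin{proof}[Proof of Corollary~\ref{core}]
(a) Let $x$ be a plan for a nonempty $S\subseteq H$, and let $x'$ be its
restriction to $S\setminus Z$. Under random matching, meetings with $Z$
contribute at most $2|Z|/(N-1)\le44\eta$ in absolute value to any $u_a(x)$. If
$S\subseteq Z$, then every member has $u_a(x)\le44\eta$ and $U_a\ge-6\eta$.
Otherwise \eqref{final} yields some $a\in S\setminus Z$ with
$U_a\ge u_a(x')-6\eta\ge u_a(x)-50\eta$. In neither case does $S$
$\epsilon$-block.

(b) Run the protocol with $\Gamma^2=2L\eta^{-7}$. Round each $\lambda_a$ down to
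a multiple $\lambda'_a$ of $\eta^2$, leaving at most $2\eta^{-7}$ different
values. For $S\subseteq H\setminus Z$, let $x^*$ be the plan that accepts exactly
the pairs in $S$ with $\lambda'_a\mu_{ab}+\lambda'_b\nu_{ab}>0$. It depends only
on types and rounded weights, so $\|x^*\|\le\Gamma$. Any plan $x$ for $S$
satisfies
\[
x_{ab}(\lambda_a\mu_{ab}+\lambda_b\nu_{ab})\le
x^*_{ab}(\lambda_a\mu_{ab}+\lambda_b\nu_{ab})+2\eta^2 .
\]
Since $d_a\le1/\eta$ on $S$, summing gives
$\sum_{a\in S}\lambda_au_a(x)\le\sum_{a\in S}\lambda_au_a(x^*)+\eta|S|$. So
\eqref{final} holds for all plans, with $7\eta$ in place of $6\eta$. Now argue as
in (a).

(c) Apply Theorem~\ref{main} with accuracy $\epsilon/N$ and $\Gamma=\sqrt N$.
Then $Z$ is empty and every plan is covered.
\end{proof}

\subsection{Balanced plans}

\begin{proof}[Proof of Theorem~\ref{balanced}]
Apply Lemma~\ref{average} to $x$ with all $\lambda_a=1$. Since $\bar g_{ab}\ge1$
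and $P_{ab}x_{ab}(\mu_{ab}+\nu_{ab})\ge0$, the terms containing $\bar g$ add up
to at least $\sum_{a\in S}u_a(x)$.

Let $C_{ab}=P_{ab}x_{ab}(\nu_{ab}-\mu_{ab})$. Balance says that
$\sum_bC_{ab}=\sum_bC_{ba}$ for every $a$. So
$\sum_{a,b}C_{ab}(\bar\psi_b-\bar\psi_a)=0$, and the terms containing $\bar z$
cancel.

The last error term is at most
$\eta^{-1}\sum_{a\in S}\tau_ad_a\le8\eta^2N$. The total error is therefore at
most $(4\eta+9\eta^2)N\le\epsilon N$.
\end{proof}

\section{Appendix: Lower bounds}\label{lower}

\subsection{Three-party interactions}

Extend the model so that nature may propose either a pair or a triple, and the
interaction occurs if all of its participants agree. Stationarity, plans and
blocking are defined as before.

\begin{theorem}\label{three}
In this model, with $N=41$, there is an $\epsilon>0$ for which no protocol has
the guarantee of Corollary~\ref{core}(c) for any $k_0$. This holds even if the
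protocol knows all payoffs and has unlimited computation.
\end{theorem}

\begin{proof}
The users are the elements of the cycle $\mathbb Z_{40}$ and a hub $o$. All of
them follow the protocol. There are $40$ long phases of equal length, indexed by
$i\in\mathbb Z_{40}$. In phase $i$, nature picks uniformly among $43$
opportunities:
\begin{itemize}
\item for each $j\in\mathbb Z_{40}$, a triple in which $j$ gains $3$ while $j-1$
and $j+1$ each lose $1$;
\item a pair in which $i$ loses $3$ and $o$ gains $3$;
\item for each of $i-1$ and $i+1$, a pair in which that user gains $9$ and $o$
loses $3$.
\end{itemize}
To fit the model, divide these payoffs by $9$. We measure $U_a$ and $u_a$ in
units in which always accepting an opportunity is worth the amounts listed above.
This only rescales $\epsilon$ by a constant.

Fix phase $i$. Give user $j$ the weight
$\omega_j=3^{-\operatorname{dist}(i,j)}$, and give the hub weight $1$. The three
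pairs have weighted value $0$. The triple centered at $i$ has weighted value
$7/3$. Every other triple has negative weighted value, because its center has a
neighbor of three times its weight. So whatever the protocol does, the payoffs in
this phase satisfy
\[
\sum_a\omega_aU_a\le7/3+\epsilon
\]
with probability tending to $1$ as the phase gets longer.

Consider the group $C=\{i-1,i,i+1,o\}$. It can always accept the triple centered
at $i$, and accept the three pairs at any rates. This gives $i$ any weighted
payoff in $[0,3]$, gives each of $i\pm1$ any weighted payoff in $[-1/3,8/3]$, and
gives the hub the remainder of $7/3$. So $C$ can realize every nonnegative
division of $7/3$.

The set of all users is stationary during the phase. If no singleton blocks, then
$U_a+\epsilon\ge0$ for all $a$. If in addition $C$ does not block, then
$\sum_{a\in C}\omega_a(U_a+\epsilon)\ge7/3$. On the other hand
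$\sum_a\omega_a(U_a+\epsilon)\le7/3+42\epsilon$. It follows that
$U_a\le7+O(\epsilon)$ for $a\in C$, and $U_a\le O(\epsilon)$ for $a\notin C$.

With probability $1-O(\epsilon)-o(1)$ this happens in all $40$ phases. Each user
on the cycle lies in $C$ in three phases, so their payoff over the whole period
is at most $21/40+O(\epsilon)$. But the cycle is stationary over the whole
period, and accepting every triple gives each of its members $1$. For small
$\epsilon$, the cycle blocks.
\end{proof}

Each phase has a nonempty core, which contains the outcome that gives $7/3$ to
user $i$ and nothing to the others. The obstacle is that every average of core
outcomes, one from each phase, is blocked.

\subsection{Stationarity}

\begin{theorem}\label{drift}
Let $\epsilon=1/15$, and consider two honest users whose payoffs may change once.
No protocol ensures, with probability $3/4$, that both have $U_a\ge-\epsilon$ and
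that at least one is within $\epsilon$ of the payoff from always interacting.
\end{theorem}

\begin{proof}
In the first half of the window the payoffs are $(-1/2,1)$. In the second half
they are either $(0,0)$ or $(1,-1/2)$. Let $\phi_1,\phi_2$ be the fractions of
the two halves in which the users interact.

In the first scenario, $U_1\ge-\epsilon$ forces $\phi_1\le2\epsilon$ with
probability at least $3/4$. The scenarios agree in the first half, so this also
holds in the second scenario. There, $U_2=\phi_1-\phi_2/2\ge-\epsilon$ then
forces $\phi_2\le6\epsilon$. So with probability at least $1/2$, either
$U_2<-\epsilon$ or both payoffs are at most $6\epsilon$. Always interacting gives
each user $1/2>7\epsilon$.
\end{proof}

\subsection{The complexity of plans}

\begin{theorem}\label{gamma}
There is a constant $c_0>0$ with the following property. Suppose that $L$ divides
$N$ and that $1/c_0\le k\le c_0L$. For every protocol there are stationary
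payoffs, with random matching and all users honest, such that with probability at
least $1/2$ some group $\frac15$-blocks in the first $kN$ rounds with a plan of
complexity at most $\sqrt L$.
\end{theorem}

\begin{proof}
Split the users into $L$ equal classes, and let $j(b)$ be the class of $b$. Draw
independent uniform signs $\zeta_{aj}$. When the pair is $(a,b)$, both payoffs
equal $\zeta_{a,j(b)}$.

A given round reuses the sign of an earlier round with probability at most
$2k/L$. In the other rounds the sign is independent of the decision to interact,
so the payoffs from those rounds form a martingale. Hence
\[
\frac1N\sum_a\E|U_a|\le\sqrt{2/k}+4k/L .
\]
Also, fewer than $45\%$ of the signs $\zeta_{a1},\dots,\zeta_{aL}$ are positive
with probability at most $e^{-L/200}$.

Let $S$ be the set of users who have $U_a\le1/10$ and at least $45\%$ positive
signs. If $c_0$ is small, Markov's inequality gives $|S|\ge0.9N$ with probability
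at least $1/2$. The plan that accepts the pairs in $S$ with $\zeta_{a,j(b)}=1$
has complexity at most $\sqrt L$. It gives every member at least
$(0.35N-1)/(N-1)>0.3$. Finally, fix signs for which the probability is at least
its average.
\end{proof}

\section{Appendix: Open questions}

\begin{description}
\item[Rates:] What is the right dependence of $k_0$ on $\epsilon$? The averaging
identity loses nothing. Our exponent comes from worst-case bounds on balances and
from restarting the planner in every epoch.

\item[Small groups on general networks:] The exceptional set vanishes when $k$ is
polynomial in $N$, and it cannot vanish when $k$ is constant. If a
polylogarithmic $k$ suffices for plans of bounded complexity, then polynomially
many fake identities would do little harm.

\item[Larger interactions:] Theorem~\ref{three} uses activities in which two
users pay and one benefits. Which kinds of larger interaction still admit a
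division of surplus that survives averaging?

\item[Incentives:] A group cannot gain by leaving our protocol, but it might gain
by staying and misreporting. It would be valuable to identify payoff structures
for which honest reporting is an approximate equilibrium.
\end{description}

\end{document}
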